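# Strong convergence in the stiff-pressure limit of the Navier–Stokes equations with nonlinear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vauchelet and Zatorska justified the limit $\gamma\to\infty$ for the compressible Navier–Stokes equations with pressure $p=\rho^\gamma$ and an affine growth rate $G(p)$. In their theorem the pressure and the velocity gradient converge weakly. We justify the limit for every continuous nonincreasing $G$ that tends to $-\infty$ at least linearly. We prove that the growth rate converges strongly, that the velocity gradient converges strongly outside the vacuum, and that the pressure converges strongly if $G$ is strictly decreasing. We also construct global weak solutions for these growth laws in dimensions $d\ge3$. The main tool is a div–curl identity for momentum equations with a rough density.

## 1. Introduction and results

Let $d\ge2$, $\mathcal Q=(0,T)\times\mathbb R^d$, $\mu>0$ and $\nu:=\mu+\xi>0$. We study the tissue growth model

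$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=\rho G(p),\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\mu\Delta u-\xi\nabla\operatorname{div}u+\nabla p=\rho uG(p).
\end{aligned}\tag{1.1}
$$

We write $m=\rho u$. The initial data satisfy
$$0\le\rho^0\le1,\qquad \rho^0\in L^1(\mathbb R^d),\qquad |m^0|^2/\rho^0\in L^1(\mathbb R^d).$$
The *compressible system* is (1.1) with $p=\rho^\gamma$. The *limit system* is (1.1) with
$$0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0.\tag{1.2}$$

### Known results

For $G=0$, the limit $\gamma\to\infty$ is due to Lions and Masmoudi [LM]. See [PZ] for singular pressures and [AD] for dissipative solutions of non-Newtonian models.

With growth, the best result I know is that of Vauchelet and Zatorska [VZ]. For $G(p)=G_0(P_M-p)$ they obtain a weak solution of the limit system, with $\rho_n\to\rho$ in $L^r(\mathcal Q)$, $u_n\rightharpoonup u$ in $L^2H^1_{\rm loc}$ and $p_n\rightharpoonup p$ in $L^2(\mathcal Q)$. Weak convergence of the pressure suffices there because $G$ is affine.

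Nonlinear growth laws and strong convergence of the pressure are known for models *without inertia*. See [PQV] for Darcy's law and [PV, KT, DPSV] for Brinkman's law. In the Brinkman case the velocity is determined by an elliptic equation, and the usual hypothesis is $G\in C^1$ with $G'\le-\alpha<0$.

### New results

We assume only that
$$G\in C([0,\infty))\text{ is nonincreasing},\qquad G(p)\le c_1-c_0p\quad\text{for some }c_0,c_1>0.\tag{G}$$
There is no upper bound on the growth of $|G|$.

The subscript "loc" means "on $(0,T)\times B_R$ for every $R$". A *weak solution* of the compressible system is a distributional solution that attains the data, has its source terms in $L^1_{\rm loc}$, and satisfies
$$0\le\rho\in C_w([0,T];L^\gamma),\qquad m\in C_w([0,T];L^{2\gamma/(\gamma+1)}),\qquad u\in L^2H^1_{\rm loc}.$$
For $d\geq3$ we also require $u\in L^2L^{2d/(d-2)}$. Set
$$\mathcal E=\int\Big(\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}\Big)dx.$$
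We consider sequences with the uniform energy bound
$$\operatorname*{ess\,sup}_t\mathcal E_n+\|\nabla u_n\|_{L^2(\mathcal Q)}+\|u_n\|_{L^2((0,T)\times B_1)}\le C.\tag{E}$$
The first two terms are the energy estimate of [VZ]. For $d\ge3$ the third follows from Sobolev's inequality. For $d=2$ it is necessary for the weak convergence of $u_n$ asserted in [VZ].

**Theorem 1.** *Assume (G) and $d\geq 2$. Let $\gamma_n\to\infty$, let $(\rho_n,u_n)$ be weak solutions satisfying (E), and put $p_n=\rho_n^{\gamma_n}$. There are a subsequence and a weak solution $(\rho,u,p)$ of (1.1)–(1.2), with the same data and with $\operatorname{div}u=G(p)$ a.e. on $\{\rho=1\}$, such that the following hold.*

*(a) $\rho_n\to\rho$ in $C([0,T];L^r(\mathbb R^d))$ for $1\le r<\infty$, and $\sqrt{\rho_n}u_n\to\sqrt\rho u$ in $L^2_{\rm loc}$. Moreover $u_n\rightharpoonup u$ in $L^2H^1_{\rm loc}$ and $p_n\rightharpoonup p$ in $L^2(\mathcal Q)$.*

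*(b) $G(p_n)\to G(p)$ and $\mathbf 1_{\{\rho>0\}}(\nabla u_n-\nabla u)\to0$ strongly in $L^q_{\rm loc}$ for $1\le q<2$.*

*(c) If $G$ is strictly decreasing, then $p_n\to p$ strongly in $L^q(\mathcal Q)$ for $1\le q<2$.*

Parts (b) and (c) are new already for the affine law of [VZ]. The next theorem provides solutions to which Theorem 1 applies when $G$ is nonlinear.

**Theorem 2.** *Assume (G) and $d\ge3$. For every $\gamma\ge8d$ the compressible system has a weak solution satisfying (E) with a constant independent of $\gamma$. Consequently the limit system has a weak solution on $(0,T)$ for every $T$.*

In dimensions two and three, an energy inequality gives more. Define
$$\mathcal D_n=\int\Big[\mu|\nabla u_n|^2+\xi(\operatorname{div}u_n)^2-\Big(\tfrac12\rho_n|u_n|^2+\tfrac{\gamma_n}{\gamma_n-1}p_n\Big)G(p_n)\Big]dx.$$
Let $\mathcal D$ be the same expression for the limit, with $\gamma_n/(\gamma_n-1)$ replaced by $1$, and let $E=\frac12\int|m|^2/\rho$. The energy inequality, which is an equality for smooth decaying solutions, reads
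$$\mathcal E_n(t)+\int_s^t\mathcal D_n\le\mathcal E_n(s)\quad\text{for }s=0\text{ and a.e. }s,\text{ and for a.e. }t>s.\tag{EI}$$

**Theorem 3.** *In Theorem 1, suppose that $G$ is strictly decreasing and that (EI) holds.*

*(a) If $d=3$, then $(\nabla u_n,p_n)\to(\nabla u,p)$ in $L^q(0,T;L^2(\mathbb R^3))$ for $1\le q<2$.*

*(b) If $d=2$ and $\int|x|^2\rho^0<\infty$, then $(\nabla u_n,p_n)\to(\nabla u,p)$ in $L^2((0,T')\times\mathbb R^2)$ for every $T'<T$. The limit satisfies the energy equality $E(t)+\int_0^t\mathcal D=E(0)$ for a.e. $t$.*

Theorem 1 does not use (EI). In Theorem 3 it is a hypothesis, and we do not claim it for the solutions of Theorem 2.

### Method

For the density we use Lions' effective viscous flux [L, FNP] instead of the Bresch–Jabin method used in [VZ]. The growth term turns out to have a favourable sign in that argument.

The main step is Proposition 3.1, which gives a div–curl relation between the stress and the velocity gradient. It builds on parabolic Lipschitz truncation [KL, DRW] and on the use of truncation to prove div–curl lemmas [BBS]. Here the time derivative falls on $\rho u$ and $\rho$ has no regularity, so we construct the truncation directly.

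**Notation.** Put $\kappa=\min(\mu,\nu)$ and
$$S(A)=\kappa A+(\mu-\kappa)(A-A^T)+(\nu-\kappa)(\operatorname{tr}A)I.$$
Then $\operatorname{div}S(\nabla u)=\mu\Delta u+\xi\nabla\operatorname{div}u$ and $S(A):A\ge\kappa|A|^2$. Bars denote weak limits, and $\langle\cdot\rangle$ denotes integration against a Young measure. We pass to subsequences without relabelling.

## 2. Bounds and compactness of the density

We use the DiPerna–Lions theorem [DL] in the following form. Let $\rho\in L^2_{\rm loc}$ be weakly continuous in time, let $u\in L^2H^1_{\rm loc}$, and let $\partial_t\rho+\operatorname{div}(\rho u)=f\in L^1_{\rm loc}$. Then $\rho\in C([0,T];L^1_{\rm loc})$, and
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)+(\rho b'(\rho)-b(\rho))\operatorname{div}u=b'(\rho)f\tag{2.1}$$
for $b\in C^1$ with $b'$ bounded. The logarithmic choices of $b$ below follow by dominated convergence.

**Lemma 2.1.** *Let $G$ be continuous and nonincreasing, let $\gamma\ge8d$, and let $(\rho,u)$ be a weak solution satisfying (E). For every Lipschitz $\zeta\ge0$,*
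$$\sup_t\int\rho\zeta^2\le C\Big(\int\rho^0\zeta^2+\|\nabla\zeta\|_\infty^2\Big).\tag{2.2}$$
*Moreover, $g:=(G(1)-G(p))_+$ satisfies $\|g\|_{L^2(\mathcal Q)}\le C$. These constants are independent of $\gamma$ and depend on $G$ only through bounds for $|G(0)|$ and $|G(1)|$. Under (G), $p$ is also bounded in $L^2(\mathcal Q)$ uniformly in $\gamma$.*

*Proof.* For compactly supported $\zeta$,
$$\frac d{dt}\int\rho\zeta^2\le C\|\nabla\zeta\|_\infty\Big(\int\rho\zeta^2\Big)^{1/2}+G(0)\int\rho\zeta^2.$$
Gronwall's and Fatou's lemmas give (2.2). In particular the mass is bounded, and hence so is $|\{\rho(t)>1\}|$.

Regard $g$ as a function of $\rho$. It vanishes for $\rho\le1$. Put $g_K=\min(g,K)$ and $b(\rho)=\rho\int_1^\rho g_K(s)s^{-2}ds$. Then $\rho b'-b=g_K$, $0\le b\le K\rho$ and $b(\rho^0)=0$. Since $G(p)=G(1)-g$ on $\{\rho>1\}$ and $\rho u\in L^1(\mathcal Q)$, integrating (2.1) gives
$$\frac d{dt}\int b+\int g_K^2\le\int g_K|\operatorname{div}u|+|G(1)|\int(g_K+b).$$
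Young's inequality and Gronwall's lemma bound $\|g_K\|_{L^2(\mathcal Q)}$ independently of $K$. Finally, (G) implies $p\le C(\min(\rho,1)+g)$. ∎

Thus the densities are bounded in $L^\infty(L^1\cap L^\gamma)$ and are tight, uniformly in time. Also $|G(p)|\le C+g$ is bounded in $L^2_{\rm loc}$.

For use in Section 5 we now consider a more general system, in which $m_n=\rho_nu_n$ is not required:
$$
\begin{aligned}
&\partial_t\rho_n+\operatorname{div}(\rho_nu_n)=\Gamma_n\rho_n,\\
&\partial_tm_n+\operatorname{div}(m_n\otimes u_n)=\operatorname{div}S(\nabla u_n)-\nabla P_n+\Gamma_nm_n.
\end{aligned}\tag{2.3}
$$
The data are $(\rho^0,m^0)$, and $\rho_n,P_n\ge0$. We assume uniform bounds in the following spaces, for some $s>1$:
$$
\begin{gathered}
\rho_n\in L^\infty(L^1\cap L^{8d}),\qquad |m_n|^2/\rho_n\in L^\infty L^1,\\
u_n,\nabla u_n,\Gamma_n\in L^2_{\rm loc},\qquad P_n\in L^2L^1_{\rm loc},\qquad\Gamma_nm_n\in L^s_{\rm loc}.
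\end{gathered}\tag{2.4}
$$
Then $m_n$ is bounded in $L^\infty L^{q_0}$ and $\rho_nu_n$ is bounded in $L^2L^{q_1}_{\rm loc}$, where $\frac1{q_0}=\frac12+\frac1{16d}$ and $\frac1{q_1}=\frac12-\frac3{8d}$. If $m_n=\rho_nu_n$, interpolation bounds $m_n$ in $L^q_{\rm loc}$ for some $q>2$, so the last bound in (2.4) is automatic.

By the equations and the Arzelà–Ascoli theorem, $\rho_n$, $m_n$ and $b(\rho_n)$ converge weakly in space, uniformly in time. Here $b\in C_c^1([0,\infty))$ or $b(\rho)=\rho\log\rho$. By compact embedding they converge in $C([0,T];H^{-1}_{\rm loc})$. Their products with $u_n$ therefore converge to the products of the limits.

Call $(P,\rho)$ *admissible* if, for some $1<q<\infty$ and all $R$, the function $\|P(t)\|_{L^q(B_R)}\|\rho(t)\|_{L^{q'}(B_R)}$ is locally integrable on $(0,T)$.

**Lemma 2.2 (Lions' identity with sources).** *Assume (2.3)–(2.4), with each $(P_n,\rho_n)$ admissible. Then $P_n\rho_n$ is bounded in $L^1$ on compact subsets of $\mathcal Q$. If also $P_n\rightharpoonup P$ in $L^1_{\rm loc}$ and $(P,\rho)$ is admissible, then*
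$$\rho_n(P_n-\nu\operatorname{div}u_n)\to\rho(P-\nu\operatorname{div}u)\quad\text{in distributions}.$$

*Proof.* Let $\phi\in C_c^\infty(\mathcal Q)$, and let $\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ on the spatial support of $\phi$. Put $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ and
$$\Phi_n=\nabla\Delta^{-1}(\chi\rho_n),\qquad\theta_n=\chi\Gamma_n\rho_n+\rho_nu_n\cdot\nabla\chi.$$
Test the momentum equation with $\phi\Phi_n$. This is justified by spatial mollification, using admissibility for the pressure term. The result is
$$
\begin{aligned}
\iint\phi\rho_n(P_n-\nu\operatorname{div}u_n)={}&\iint u_n^j\big[\chi\rho_n\mathcal R_{ij}(\phi m_n^i)-\phi m_n^i\mathcal R_{ij}(\chi\rho_n)\big]\\
&+\iint\theta_n\Delta^{-1}\operatorname{div}(\phi m_n)+\iint\Phi_n\cdot Z_n.
\end{aligned}
$$
Here $Z_n$ is a fixed linear expression in $m_n$, $m_n\otimes u_n$, $\nabla u_n$, $P_n$ and $\Gamma_nm_n$, with coefficients in $C_c^\infty(\mathcal Q)$. The right side is bounded by (2.4), which proves the first claim.

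The same identity holds for the limit equations. It remains to check that the three terms on the right converge.

For the first we use the div–curl lemma [FNP, F]: if $a_n\rightharpoonup a$ in $L^q$ and $b_n\rightharpoonup b$ in $L^r$, with $\frac1q+\frac1r=\frac1\sigma<1$, then $a_n\mathcal R_{ij}b_n-b_n\mathcal R_{ij}a_n\rightharpoonup a\mathcal R_{ij}b-b\mathcal R_{ij}a$ in $L^\sigma$. It applies at each time, with $\frac1\sigma=\frac12+\frac3{16d}$. So the bracket converges in $L^2H^{-1}$.

For the second, $\theta_n$ converges weakly in $L^2L^a$, where $\frac1a=\frac12+\frac1{8d}$. The other factor converges strongly in $L^2L^{a'}_{\rm loc}$, since $W^{1,q_0}$ embeds compactly in $L^{a'}$ on balls.

For the third, $\Phi_n$ converges locally uniformly, and $Z_n$ converges weakly as measures. ∎

**Lemma 2.3.** *Assume (2.3)–(2.4), $m=\rho u$ and $\overline{\rho\operatorname{div}u}\ge\rho\operatorname{div}u$. Suppose that for some constant $c$ the functions*
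$$k=c\rho-\overline{\Gamma\rho},\qquad l=c\,\overline{\rho\log\rho}-\overline{\Gamma\rho\log\rho}$$
*satisfy $k\ge0$ and $l\ge k\log\rho$ on $\{\rho>0\}$. Then $\rho_n\to\rho$ in $C([0,T];L^1_{\rm loc})$.*

*Proof.* On $\{\rho=0\}$ the densities converge strongly, so $k=l=0$ there. Passing to the limit in (2.1) gives
$$\partial_t\overline{\rho\log\rho}+\operatorname{div}(\overline{\rho\log\rho}\,u)+\overline{\rho\operatorname{div}u}=c(\rho+\overline{\rho\log\rho})-k-l.$$
The limit continuity equation has source $c\rho-k$. Renormalize it with $b=\rho\log(\rho+\delta)$. We have $b'\le1+\log(\rho+\delta)$, and $(k\log(\rho+\delta)-l)_+\downarrow0$ as $\delta\downarrow0$. Hence
$$\partial_t(\rho\log\rho)+\operatorname{div}(u\rho\log\rho)+\rho\operatorname{div}u\ge c(\rho+\rho\log\rho)-k-l.$$
Thus $\Theta=\overline{\rho\log\rho}-\rho\log\rho\ge0$ satisfies
$$\partial_t\Theta+\operatorname{div}(\Theta u)\le c\Theta,\qquad\Theta(0)=0.$$

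By Cauchy–Schwarz, $\Theta\le\sqrt\rho\,\omega$, where $\omega=\big(\overline{\rho\log_+^2\rho}\big)^{1/2}+\sqrt\rho\log_-\rho$. Since $\rho\log_-^2\rho\le C\rho^{1-1/d}$, we have $\int_{B_R}\omega^2\le CR$ for $R\ge1$. Testing with a cutoff at scale $R$ therefore produces a flux term of size $O(R^{-1/2})$. Gronwall's lemma and weak continuity give $\Theta(t)=0$ for every $t$.

If $t_n\to t$, then $\rho_n(t_n)\rightharpoonup\rho(t)$ and $(\rho_n\log\rho_n)(t_n)\rightharpoonup(\rho\log\rho)(t)$. Strict convexity gives $\rho_n(t_n)\to\rho(t)$ in $L^1_{\rm loc}$. Since $\rho\in C([0,T];L^1_{\rm loc})$, the convergence is uniform in time. ∎

## 3. A div–curl identity with rough density

**Proposition 3.1.** *On a bounded open subset of $\mathbb R^{1+d}$, let $\rho_n\ge0$ and*
$$\partial_t\rho_n+\operatorname{div}(\rho_nu_n)=f_n,\qquad\partial_t(\rho_nu_n)+\operatorname{div}(\rho_nu_n\otimes u_n)=\operatorname{div}\Sigma_n+h_n.$$
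*Assume that:*

- *$\rho_n\to\rho\le1$ in $L^6$, and $\sqrt{\rho_n}u_n\to\sqrt\rho u$ in $L^2$;*
- *$u_n\rightharpoonup u$ and $\nabla u_n\rightharpoonup\nabla u$ in $L^2$;*
- *$\Sigma_n$ is bounded in $L^2$, and $f_n,h_n$ are bounded in $L^1$.*

*If $(\nabla u_n,\Sigma_n)$ generates a Young measure with variables $(A,\Sigma)$, then*
$$\langle\Sigma:(A-\nabla u)\rangle=0\qquad\text{a.e. on }\{\rho>0\}.$$

We use the metric $\max(|x-x'|,|t-t'|^{1/2})$. Its balls are the parabolic cylinders $Q_r(z)$, and $Q_r=Q_r(0)$. Write $(f)_Q$ for the mean of $f$ over $Q$, and $[f]_{q,Q}=(|f|^q)_Q^{1/q}$.

A blow-up will reduce the proposition to the system
$$\partial_t\varrho=\operatorname{div}a,\qquad\partial_t(\varrho w)=\operatorname{div}H,\tag{3.1}$$
where $0\le\varrho\in L^6$, $w,\nabla w\in L^2$ and $a,H\in L^1$.

**Lemma 3.2.** *There is $\delta_*>0$ with the following property. If (3.1) holds on $Q=Q_r(z)$, $r\le1$, and $(|\varrho-1|^6+|a|)_Q\le\delta_*$, then*
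$$[w-(w)_Q]_{6/5,Q}\le Cr\big([\nabla w]_{3/2,Q}+[H]_{1,Q}+|(w)_Q|\,[a]_{1,Q}\big).$$

*Proof.* Replacing $(w,H)$ by $(w-(w)_Q,\,H-(w)_Q\otimes a)$, we may assume $(w)_Q=0$. Put $N=[w]_{6/5,Q}$ and $J=[\nabla w]_{3/2,Q}$. Write $Q=I\times B$. Choose $0\le\chi\in C_c^\infty(B)$ with $\int\chi=1$ and $\chi+r|\nabla\chi|\le Cr^{-d}$, and set
$$M(t)=\int\chi\varrho,\qquad\Pi(t)=\int\chi\varrho w,\qquad W(t)=\int\chi w.$$
The equations give $\int_I|M'|\le C\delta_*$ and $\int_I|\Pi'|\le Cr[H]_{1,Q}$. For small $\delta_*$ it follows that $\frac12\le M\le2$ and $\sup|\Pi|\le C(N+r[H]_{1,Q})$. Therefore
$$\operatorname{osc}_I(\Pi/M)\le Cr[H]_{1,Q}+C\delta_*N.$$
The spatial Poincaré inequality gives $[w-W]_{3/2,Q}\le CrJ$. Since $\Pi-MW=\int\chi\varrho(w-W)$, Hölder's inequality gives $[W-\Pi/M]_{6/5,Q}\le CrJ$.

So $w$ is within $C(rJ+r[H]_{1,Q}+\delta_*N)$ of a constant in the norm $[\cdot]_{6/5,Q}$. Because $w$ has mean zero, $N$ is at most twice this quantity. For small $\delta_*$ the last term is absorbed. ∎

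**Lemma 3.3.** *Let $(\varrho_j,w_j,a_j,H_j)$ solve (3.1) on $Q_1$, with $(w_j)_{Q_1}=0$ and $H_j=\Sigma_j+R_j$. Suppose that $\varrho_j\to1$ in $L^6$ and $a_j,R_j\to0$ in $L^1$. Suppose that $(\nabla w_j,\Sigma_j)$ is bounded in $L^2$ and generates a Young measure independent of the point, with $\langle A\rangle=0$. Then $\langle\Sigma:A\rangle=0$.*

*Proof.* **Step 1: $w_j\to0$ in $L^1$.** By Lemma 3.2, $w_j$ is bounded in $L^{6/5}$. Hence $\varrho_jw_j-w_j\to0$ in $L^1$. On interior cylinders, the spatial mollification of $\varrho_jw_j$ at a fixed scale $\varepsilon$ is bounded in $W^{1,1}$, and its $L^1$ distance from $w_j$ is at most $C\varepsilon+o(1)$. Together with the $L^{6/5}$ bound, this makes $(w_j)$ precompact in $L^1(Q_1)$. Any limit $w$ has mean zero and satisfies $\nabla w=0$ and $\partial_tw=\operatorname{div}\langle\Sigma\rangle=0$. Thus $w=0$.

**Step 2: the bad set.** Extend by zero the functions
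$$e_j=|\varrho_j-1|^6+|a_j|+|R_j|+|w_j|,\qquad Y_j=|\nabla w_j|+|\Sigma_j|.$$
Put $\delta_j=\|e_j\|_1^{1/2}+1/j\to0$ and $Y=|A|+|\Sigma|$. Let $\mathcal M$ be the centred parabolic maximal operator. For $\lambda\ge1$ define the open set
$$O=\{\mathcal Me_j>\delta_j\}\cup\{\mathcal M(Y_j^{3/2})>\lambda^{3/2}\}.$$
The weak type inequality gives $|O|\le C\delta_j+C\lambda^{-3/2}\int_{\{Y_j\ge\lambda/2\}}Y_j^{3/2}$. Since $Y_j^{3/2}$ is equi-integrable,
$$\limsup_j\lambda^2|O|\le C\omega(\lambda),\qquad\omega(\lambda):=\langle Y^2\mathbf 1_{\{Y\ge\lambda/2\}}\rangle\xrightarrow[\lambda\to\infty]{}0.\tag{3.2}$$

Let $D(z)=\operatorname{dist}(z,O^c)$. Then $D^{d+2}\le C|O|$, so $D\le1/100$ when first $\lambda$ and then $j$ are large. We now drop the index $j$, except in $\delta_j$.

Let $z\in Q_{1/2}$, and let $r>0$ satisfy $D(z)\le r\le1/10$. Then $Q_r(z)\subset Q_1\cap Q_{2r}(z')$ for some $z'\notin O$. Lemma 3.2 yields
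$$(e)_{Q_r(z)}\le C\delta_j,\qquad[w-(w)_{Q_r(z)}]_{6/5,Q_r(z)}\le C\lambda r.\tag{3.3}$$

**Step 3: the test function.** Let $\eta\in C_c^\infty(Q_1)$ be a mollifier. Put $\eta_r(t,x)=r^{-d-2}\eta(t/r^2,x/r)$ and $V(z,r)=w*\eta_r(z)$. The derivatives of $\eta_r$ in $t$, $x$ and $r$ have integral zero. So, for $(z,r)$ as in (3.3),
$$|V|\le C\delta_j,\qquad|\nabla V|+|\partial_rV|+r|\partial_tV|\le C\lambda.\tag{3.4}$$
For $0<\varepsilon<1/100$ define, on $Q_{1/2}$,
$$r(z)=\max(D(z),\varepsilon),\qquad v(z)=V(z,r(z)).$$
The function $r$ is $1$-Lipschitz in $x$, and $r^2$ is $1$-Lipschitz in $t$. Thus $v$ is Lipschitz, with
$$|v|\le C\delta_j,\qquad|\nabla v|\le C\lambda,\qquad|\partial_tv|\le C\lambda/r.$$

Fix $\phi\in C_c^\infty(Q_{1/2})$ with integral $1$. Test the second equation of (3.1) with $\phi v$ and the first with $\phi|v|^2/2$, and subtract:
$$
\begin{aligned}
\int\phi H:\nabla v={}&\int\phi\varrho(w-v)\cdot\partial_tv\\
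&+\int\Big[\partial_t\phi\,\varrho\big(w\cdot v-\tfrac12|v|^2\big)-H:(v\otimes\nabla\phi)+a\cdot\nabla\big(\tfrac12\phi|v|^2\big)\Big].
\end{aligned}\tag{3.5}
$$
For fixed $\lambda$, the second line and $\int\phi R:\nabla v$ tend to zero as $j\to\infty$, uniformly in $\varepsilon$.

**Step 4: the time derivative on $O$.** By Vitali's lemma, $O\cap Q_{1/2}$ is covered by cylinders $Q_{D_i/2}(z_i)$, with $z_i\in O\cap Q_{1/2}$ and $D_i=D(z_i)$, such that the cylinders $Q_{D_i/10}(z_i)\subset O$ are disjoint.

For $z\in Q_{D_i/2}(z_i)$ we have $D_i/2\le D(z)\le3D_i/2$ and $Q_{D(z)}(z)\subset Q_{2D_i}(z_i)$. By (3.3) on $Q_{2D_i}(z_i)$, the value $V(z,D(z))$ is within $C\lambda D_i$ of the mean of $w$ on that cylinder. Use (3.3) again, with Hölder's inequality for the exponents $6$ and $6/5$, and sum over $i$. This gives
$$\int_{O\cap Q_{1/2}}\varrho\Big(\lambda+\frac{|w-V(\cdot,D)|}{D}\Big)\le C\lambda|O|.$$
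By (3.4), $|v-V(\cdot,D)|\le C\lambda r$. Hence, uniformly in $\varepsilon$,
$$\int_{O\cap Q_{1/2}}\varrho|w-v||\partial_tv|\le C\lambda^2|O|.\tag{3.6}$$

**Step 5: the time derivative off $O$.** In a neighbourhood of $O^c$ we have $v=V(\cdot,\varepsilon)$. Let $z\in Q_{1/2}\setminus O$ be a Lebesgue point of $w,\nabla w,a,H$ and an $L^6$-Lebesgue point of $\varrho$. Write $w_0=w(z)$ and $\varrho_0=\varrho(z)$. By (3.3) and (3.4),
$$\varrho_0\ge\tfrac12,\qquad|w_0-v(z)|\le C\lambda\varepsilon,\qquad[w-w_0]_{6/5,Q_\varepsilon(z)}\le C\lambda\varepsilon.$$
System (3.1) implies
$$\varrho_0\partial_tw=\operatorname{div}(H-w_0\otimes a)+\partial_t\big[(\varrho_0-\varrho)(w-w_0)\big].$$
Convolving with $\eta_\varepsilon$, we obtain
$$\varepsilon|\partial_tv(z)|\le C\big([H-H(z)]_{1,Q_\varepsilon(z)}+|w_0|[a-a(z)]_{1,Q_\varepsilon(z)}+\lambda[\varrho-\varrho_0]_{6,Q_\varepsilon(z)}\big).$$
The right side tends to zero with $\varepsilon$. So $\varrho|w-v||\partial_tv|\to0$ a.e. on $Q_{1/2}\setminus O$. This quantity is bounded by $C\lambda^2\varrho$, so its integral over that set tends to zero. On the same set $\nabla v\to\nabla w$ boundedly a.e.

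**Step 6: conclusion.** We have $\int_O|\phi\,\Sigma:\nabla v|\le C\lambda|O|^{1/2}$. In (3.5), let $\varepsilon\to0$ and then $j\to\infty$. By (3.2), (3.6) and Step 5,
$$\limsup_j\Big|\int_{O^c}\phi\,\Sigma_j:\nabla w_j\Big|\le C\big(\omega(\lambda)+\omega(\lambda)^{1/2}\big).$$
Let $0\le\zeta\le1$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $Y_j\le\lambda$ a.e. off $O$, the last integral differs from $\int\phi\,\zeta(Y_j/\lambda)\Sigma_j:\nabla w_j$ by at most $C\lambda^2|O|$. Therefore
$$|\langle\zeta(Y/\lambda)\Sigma:A\rangle|\le C\big(\omega(\lambda)+\omega(\lambda)^{1/2}\big).$$
Let $\lambda\to\infty$. ∎

*Proof of Proposition 3.1.* Put $m_n=\rho_nu_n$. Let $\sigma$ be a weak-* limit of the measures with densities $|\nabla u_n|^2+|\Sigma_n|^2+|m_n|+|f_n|+|h_n|$. Almost every $z_0=(t_0,x_0)$ with $\rho_0:=\rho(z_0)>0$ has the following properties, with respect to parabolic cylinders:

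- $\sigma$ has finite upper density at $z_0$;
- $z_0$ is an $L^6$-Lebesgue point of $\rho$ and an $L^2$-Lebesgue point of $u$;
- $z_0$ is a Lebesgue point of $\langle\psi\rangle$ for all $\psi$ in a countable dense subset of $C_0$;
- $\langle A\rangle=\nabla u(z_0)$ at $z_0$.

Fix such a point. Use the coordinates $(t,x)=(t_0+\rho_0\ell^2s,\ x_0+\ell y)$, and let $Z_\ell$ be the image of $Q_1$. Set
$$L=(u_n)_{Z_\ell}+\nabla u(z_0)(x-x_0),\qquad\varrho=\rho_n/\rho_0,\qquad w=(u_n-L)/\ell.$$
Then $w$ has mean zero on $Q_1$, $\nabla_yw=\nabla u_n-\nabla u(z_0)$, and
$$
\begin{aligned}
\partial_s\varrho&=\operatorname{div}_y(-\ell m_n)+\ell^2f_n,\\
\partial_s(\varrho w)&=\operatorname{div}_y\big(\Sigma_n-(u_n-L)\otimes m_n\big)+\ell\big(h_n-f_nL-\nabla u(z_0)m_n\big).
\end{aligned}
$$
Write each source term as the $y_1$-derivative of its primitive from $y_1=0$. The $L^1(Q_1)$ norm of the primitive is at most that of the source. The system now has the form (3.1), with $H=\Sigma_n+R$.

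Let $n\to\infty$ and then $\ell\to0$. The terms carrying a factor $\ell$ tend to zero in $L^1(Q_1)$, by the density bound on $\sigma$. So does $(u_n-L)\otimes m_n$, by the strong convergence of $\sqrt{\rho_n}u_n$ and the Lebesgue point property of $u$. Also $\varrho\to1$ in $L^6$, and $(\nabla w,\Sigma_n)$ stays bounded in $L^2$.

A diagonal sequence therefore satisfies the hypotheses of Lemma 3.3. Its Young measure is the law of $(A-\nabla u(z_0),\Sigma)$ at $z_0$. The lemma gives the claim. ∎

## 4. Proof of Theorem 1

By Lemma 2.1, the bounds (2.4) hold with $P_n=p_n$ and $\Gamma_n=G(p_n)$. We may assume that $p_n\rightharpoonup p$ in $L^2(\mathcal Q)$ and $G(p_n)\rightharpoonup\overline G$ in $L^2_{\rm loc}$.

**The density.** For $\delta\in(0,1)$, (E) gives
$$|\{\rho_n(t)>1+\delta\}|\le C\gamma_n(1+\delta)^{-\gamma_n}\to0.$$
In particular $\rho\le1$. On $\{\rho_n\le1-\delta\}$, both $p_n$ and $G(0)-G(p_n)$ tend to zero uniformly. With the $L^2$ bounds, these facts give
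$$p_n(\rho_n-1)\to0,\qquad(G(0)-G(p_n))\rho_n\log\rho_n\to0\qquad\text{in }L^1_{\rm loc}.$$
By the first limit and Lemma 2.2,
$$\nu\big(\overline{\rho\operatorname{div}u}-\rho\operatorname{div}u\big)=p(1-\rho)\ge0.$$
Take $c=G(0)$ in Lemma 2.3. Monotonicity gives $k\ge0$, and the second limit gives $l=0\ge k\log\rho$. So the lemma applies. Tightness and interpolation then give $\rho_n\to\rho$ in $C([0,T];L^r)$ for all finite $r\ge 1$.

Next, $\sqrt{\rho_n}u_n\rightharpoonup\sqrt\rho u$, and $\iint\chi\,m_n\cdot u_n\to\iint\chi\rho|u|^2$ for $\chi\in C_c^\infty(\mathbb R^d)$. Hence $\sqrt{\rho_n}u_n$ converges strongly in $L^2_{\rm loc}$. This proves (a).

We may assume $\rho_n\to\rho$ a.e. Then $p_n\to0$ a.e. on $\{\rho<1\}$, which proves (1.2). The limit continuity equation has source $\rho\overline G$. Renormalizing it with $b=\rho^j/j$ and letting $j\to\infty$ gives
$$\operatorname{div}u=\overline G\ \text{ on }\{\rho=1\},\qquad\text{and hence}\qquad p\operatorname{div}u=p\overline G\ \text{ a.e.}\tag{4.1}$$

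**A constraint on oscillations.** Let $(\nabla u_n,p_n)$ generate a Young measure with variables $(A,\pi)$. Then $\langle|A|^2+\pi^2+G(\pi)^2\rangle<\infty$ a.e., $\langle\pi\rangle=p$, and $\langle G(\pi)\rangle=\overline G$.

For $\psi\in C_c((0,\infty))$ put
$$b_n(\rho)=\rho\int_0^\rho\psi(s^{\gamma_n})s^{-2}\,ds.$$
The integrand is supported within $O(1/\gamma_n)$ of $s=1$, so $|b_n(\rho)|\le C\rho/\gamma_n$. By (2.1),
$$\psi(p_n)\big(\operatorname{div}u_n-G(p_n)\big)=b_n(\rho_n)G(p_n)-\partial_tb_n(\rho_n)-\operatorname{div}(b_n(\rho_n)u_n).$$
The right side tends to zero in distributions. Hence $\langle\psi(\pi)(\operatorname{tr}A-G(\pi))\rangle=0$. Letting $0\le\psi(\pi)\uparrow\pi$, we find
$$\langle\pi\operatorname{tr}A\rangle=\langle\pi G(\pi)\rangle.\tag{4.2}$$

**Strong convergence.** Apply Proposition 3.1 with $\Sigma_n=S(\nabla u_n)-p_nI$, and use (4.1) and (4.2). Almost everywhere on $\{\rho>0\}$,
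$$
\begin{aligned}
\kappa\langle|A-\nabla u|^2\rangle&\le\langle S(A):(A-\nabla u)\rangle=\langle\pi\operatorname{tr}A\rangle-p\operatorname{div}u\\
&=\big\langle(\pi-p)(G(\pi)-G(p))\big\rangle\le0.
\end{aligned}
$$
All terms therefore vanish. Thus, on $\{\rho>0\}$, the Young measure is concentrated on the set where $A=\nabla u$ and $G(\pi)=G(p)$. On $\{\rho=0\}$ we already know that $\pi=p=0$.

This gives local convergence in measure in (b), and the $L^2$ bounds give convergence in $L^q_{\rm loc}$ for $q<2$. In particular $\overline G=G(p)$. Since $m_n$ converges weakly in $L^q_{\rm loc}$ for some $q>2$, also $m_nG(p_n)\rightharpoonup mG(p)$. So every term of (1.1) passes to the limit. The initial data are preserved because the weak convergence of $\rho_n$ and $m_n$ is uniform in time.

If $G$ is strictly decreasing, then $\pi=p$, and $p_n\to p$ in $L^q_{\rm loc}$ for $q<2$. Put $\tau_R=\sup_n\iint_{|x|>R}\rho_n$, which tends to zero by (2.2). Splitting according to whether $\rho_n\le1$, we get
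$$\iint_{|x|>R}p_n^q\le\tau_R+\|p_n\|_2^q\,\tau_R^{1-q/2}.$$
This proves (c). ∎

## 5. Proof of Theorem 2

We may assume $\rho^0\not\equiv0$. We use Lions' existence theorem [L, Theorem 7.2], in the following special case. Let $G=0$, $d\ge3$ and $\gamma\ge8d$. For data of finite nonzero mass and finite energy there is a weak solution on $\mathbb R^d$ that conserves mass, has $\rho\in L^{\gamma+1}_{\rm loc}$, and satisfies
$$\mathcal E(t)+\int_0^t\!\!\int S(\nabla u):\nabla u\le\mathcal E(0).$$
By weak lower semicontinuity this inequality holds for every $t$.

Define
$$G_j(p)=\max\Big(-j,\ j\int_p^{p+1/j}G\Big).$$
These functions are bounded, Lipschitz and nonincreasing. They satisfy $G_j\le G_+$ and converge to $G$ locally uniformly.

**A splitting scheme.** Fix $j$, and divide $(0,T)$ into $2n$ equal intervals. Let $\alpha_n=2$ on the odd intervals and $\alpha_n=0$ on the even ones, and put $\beta_n=2-\alpha_n$.

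On an odd interval, run a Lions solution $(\hat\rho,\hat u)$ at double speed from the current data. Set $\rho_n=\hat\rho$, $m_n=\hat\rho\hat u$ and $u_n=2\hat u$.

On an even interval, set $u_n=0$ and solve, for each $x$, the ordinary differential equation
$$\partial_t(\rho_n,m_n)=2G_j(\rho_n^\gamma)(\rho_n,m_n).$$
The result solves (2.3), with
$$P_n=\alpha_n\rho_n^\gamma,\qquad\Gamma_n=\beta_nG_j(\rho_n^\gamma),\qquad\rho_nu_n=\alpha_nm_n.$$

By (G), $\rho^\gamma G_j(\rho^\gamma)\le C\rho$, with $C$ independent of $j$ and $\gamma$. So on even intervals
$$\frac d{dt}\Big(\mathcal E_n+\int\rho_n\Big)\le C\Big(\mathcal E_n+\int\rho_n\Big).$$
Together with Lions' inequality on the odd intervals, this gives (E) and a mass bound, uniformly in $n$, $j$ and $\gamma$.

**Two limits.** We first let $n\to\infty$ with $j$ fixed, to obtain a weak solution with growth law $G_j$. We then let $j\to\infty$ in these solutions. One argument covers both limits.

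In each case we have a sequence solving (2.3), with $P_n=\alpha_n\rho_n^\gamma$, $\Gamma_n=\beta_nG^{(n)}(\rho_n^\gamma)$ and $\rho_nu_n=\alpha_nm_n$. The functions $\alpha_n,\beta_n$ converge weakly-* to $1$, and $G^{(n)}\to G_*$ locally uniformly.

- In the first limit, $G^{(n)}=G_*=G_j$ is bounded.
- In the second, $\alpha_n=\beta_n=1$, $G^{(n)}=G_n$ and $G_*=G$. Lemma 2.1 bounds $\Gamma_n$ in $L^2_{\rm loc}$.

Thus (2.4) holds in both cases. The pairs $(P_n,\rho_n)$ are admissible with $q'=\gamma+1$. In the first limit this follows from Lions' theorem. In the second it follows from the integrability obtained below for the first limit.

Let $s$ be the variable of the Young measure of $\rho_n$. The weak convergence of $m_n$ and $b(\rho_n)$ is uniform in time. Therefore $\alpha_nm_n$ and $\beta_nm_n$ converge weakly to $m$. Likewise $\alpha_nb(\rho_n)$ and $\beta_nb(\rho_n)$ converge weakly to $\langle b\rangle$ for $b\in C_c^1([0,\infty))$. In particular $m=\rho u$.

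Lemma 2.2 bounds $\alpha_n\rho_n^{\gamma+1}$ in $L^1$ on compact subsets of $\mathcal Q$. Hence $\langle s^{\gamma+1}\rangle$ is integrable on such sets. Since $P_n$ is also bounded in $L^\infty L^1$, we get $P_n\rightharpoonup P=\langle s^\gamma\rangle$ in $L^1_{\rm loc}$, and $(P,\rho)$ is admissible. The second part of Lemma 2.2 gives
$$\nu\big(\overline{\rho\operatorname{div}u}-\rho\operatorname{div}u\big)\ge\langle s^{\gamma+1}\rangle-\langle s^\gamma\rangle\langle s\rangle\ge0.$$

Take $c=G_*(0)$ in Lemma 2.3, and put $K(s)=c-G_*(s^\gamma)$. This function is nonnegative and nondecreasing. By equi-integrability, $k=\langle K(s)s\rangle\ge0$ and $l=\langle K(s)s\log s\rangle$. On $\{\rho>0\}$, monotonicity and Jensen's inequality give
$$l-k\log\rho=\langle K(s)s\log(s/\rho)\rangle\ge K(\rho)\langle s\log(s/\rho)\rangle\ge0.$$
So $\rho_n\to\rho$ strongly, and $P=\rho^\gamma$.

It remains to identify the momentum source. In the first limit, $G^{(n)}(\rho_n^\gamma)$ converges in $L^q_{\rm loc}$ for every finite $q$. In the second it converges for every $q<2$, while $m_n$ converges weakly in $L^{\tilde q}_{\rm loc}$ for some $\tilde q>2$. In both cases $\Gamma_nm_n\rightharpoonup G_*(\rho^\gamma)m$.

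The limit is thus a weak solution with growth law $G_*$. It satisfies (E) by lower semicontinuity. The last assertion of Theorem 2 follows from Theorem 1. ∎

## 6. Proof of Theorem 3

Let $X$ be the space of $v\in H^1_{\rm loc}(\mathbb R^d)$ with $\nabla v\in L^2$, and with $v\in L^6$ if $d=3$. Give it the norm $\|\nabla v\|_2+\|v\|_{L^2(B_1)}$. In both dimensions $C_c^\infty$ is dense in $X$.

**Step 1: weighted inequalities.** Uniformly in $n$ and $t$,
$$\int(\rho_n+\rho)|v|^4\le C\|v\|_X^4.\tag{6.1}$$
For $d=3$ this follows from the Hölder and Sobolev inequalities.

For $d=2$, (2.2) bounds the second moments of the densities. Tile the plane by unit squares $K$. Poincaré's inequality along dyadic chains of squares, and Sobolev's inequality, give for $q\ge4$
$$|(v)_K|\le C\|v\|_X\log(2+\operatorname{dist}(0,K)),\qquad\|v-(v)_K\|_{L^q(K)}\le Cq\|\nabla v\|_{L^2(K)}.$$
Sum over $K$, using $\log^q(2+|x|)\le q^q(2+|x|)$. With the $L^2$ bound on $\rho_n$ this proves (6.1). Since $\rho\le1$, it also gives $\int\rho|v|^q\le(Cq\|v\|_X)^q$.

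Now let $d=2$, $\lambda\ge e$ and $\|v\|_X\le\lambda$. Take $q=4\log\lambda$ and $L=eCq\lambda$. Splitting at $|v|=L$ gives $\int\rho|v|^4\le L^2\int\rho|v|^2+L^4e^{-q}$. We obtain a variant of an inequality of Desjardins [D]:
$$\|\sqrt\rho\,|v|^2\|_2\le C\Big(1+\int\rho|v|^2\Big)^{1/2}\lambda\log\lambda.\tag{6.2}$$

**Step 2: the energy defect.** By Theorem 1, tightness and (6.1),
$$e_n:=\tfrac12\rho_n|u_n|^2+\tfrac{\gamma_n}{\gamma_n-1}p_n\to e_\infty:=\tfrac12\rho|u|^2+p\quad\text{in }L^1(\mathcal Q),$$
and $\mathcal E_n\to E$ in $L^1(0,T)$. We may assume that these convergences, and that of $p_n$, hold a.e. Also $\mathcal E_n(0)\to E(0)$.

Put $W_n=e_n(c_1-G(p_n))\ge c_0p_n^2$, and let $W$ be its a.e. limit. By (EI) and Fatou's lemma, $W_n$ is bounded in $L^1(\mathcal Q)$ and $W\in L^1(\mathcal Q)$. Hence $\mathcal D\in L^1(0,T)$. Define
$$\Delta_n(t)=\int\big[S(\nabla u_n-\nabla u):(\nabla u_n-\nabla u)+|W_n-W|\big]dx,\qquad\Psi(t)=E(t)+\int_0^t\mathcal D.$$
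Dominated convergence gives $(W-W_n)_+\to0$ in $L^1$. With the weak convergence of $\nabla u_n$, this gives $\int_s^t(\mathcal D_n-\mathcal D-\Delta_n)\to0$. Therefore (EI) implies
$$\limsup_n\int_s^t\Delta_n\le\Psi(s)-\Psi(t)\tag{6.3}$$
for $s=0$ and a.e. $s$, and for a.e. $t>s$.

Note that if $\int_F\Delta_n\to0$ for a set of times $F$, then $(\nabla u_n,p_n)\to(\nabla u,p)$ in $L^2(F\times\mathbb R^d)$. For the pressure this follows from $c_0p_n^2\le W_n$ and generalized dominated convergence.

**Step 3: a lower bound for the limit energy.** Put $\Sigma=S(\nabla u)-pI$ and
$$Y(t)=e+\|u(t)\|_X+\|\Sigma(t)\|_2+\|(\sqrt\rho\,G(p))(t)\|_2.$$
Then $Y\in L^2(0,T)$. For $v\in X$, the limit equations and density of $C_c^\infty$ give
$$\frac d{dt}\int\big(m\cdot v-\tfrac12\rho|v|^2\big)=\Lambda(t;v),$$
where
$$\Lambda(t;v)=\int\Big[\big((u-v)\otimes m-\Sigma\big):\nabla v+\rho G(p)\big(u\cdot v-\tfrac12|v|^2\big)\Big]dx.$$
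By (6.1), $\Lambda(t;\cdot)$ is Lipschitz on each bounded subset of $X$, with constant $CY(t)^2$. Since $X$ is separable, there is a set $\mathcal L$ of full measure consisting of Lebesgue points of $\Lambda(\cdot;v)$ for all $v\in X$. By (4.1) we may also assume that, for $s\in\mathcal L$,
$$Y(s)<\infty,\qquad m(s)=\rho(s)u(s),\qquad\Lambda(s;u(s))=-\mathcal D(s).$$

We have $E(t)\ge\int(m(t)\cdot v-\frac12\rho(t)|v|^2)$, with equality for $t=s$ and $v=u(s)$. Hence, for $s\in\mathcal L$ and $t$ on either side of $s$,
$$E(t)-E(s)\ge\int_s^t\Lambda(\tau;u(s))\,d\tau=-(t-s)\mathcal D(s)+o(|t-s|).\tag{6.4}$$

**Step 4: proof of (a).** Let $\sigma$ be a weak-* limit of the measures $\Delta_n\,dt$ on $[0,T]$. By (6.3) and (6.4), for a.e. $s$ we have $\sigma((s,t))=o(t-s)$ as $t\downarrow s$. So $\sigma$ is singular with respect to Lebesgue measure.

There are therefore compact sets $F\subset(0,T)$ with $\sigma(F)=0$ and with complement of arbitrarily small measure. For such $F$ we have $\int_F\Delta_n\to0$, and hence strong $L^2$ convergence on $F\times\mathbb R^3$. On the complement, the $L^2$ bounds and Hölder's inequality make the $L^qL^2$ norms uniformly small for $q<2$. This proves (a).

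**Step 5: proof of (b).** For $\lambda\ge e$ put
$$Z=\max(Y,\lambda),\qquad k_\lambda=\lambda^{1/2}Z^{3/2}\log Z\in L^1(0,T).$$
Let $s\in\mathcal L$ with $Y(s)\le\lambda$. Put $v=u(s)$ and $N(\tau)=1+\int\rho(\tau)|v|^2$, so that $N(s)\le C$. By (6.2) and Cauchy–Schwarz, at a.e. time $\tau$,
$$
\begin{gathered}
\|\sqrt\rho|u|^2\|_2\le CZ\log Z,\qquad\|\sqrt\rho|v|^2\|_2\le CN\lambda\log\lambda,\\
\|\sqrt\rho|u||v|\|_2\le CN(\lambda Z)^{1/2}\log Z.
\end{gathered}
$$
Inserting these bounds into $\Lambda$ and into the continuity equation gives $|\Lambda(\tau;v)|+|N'(\tau)|\le CNk_\lambda$. Apply Gronwall's lemma and (6.4), and then exchange the roles of $s$ and $t$. We obtain
$$|E(t)-E(s)|\le C\Big(\exp\Big(C\int_s^tk_\lambda\Big)-1\Big)\quad\text{for }s<t\text{ in }\mathcal L\cap\{Y\le\lambda\}.\tag{6.5}$$

Set $\vartheta(\lambda)=\int_{\{Y>\lambda\}}k_\lambda$. By Fubini's theorem,
$$\int_e^\infty\frac{\vartheta(\lambda)}{\lambda\log\lambda}\,d\lambda=\int_0^TY^{3/2}\log Y\int_e^Y\frac{d\lambda}{\lambda^{1/2}\log\lambda}\,dt\le C\int_0^TY^2\,dt.$$
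Since $\int_e^\infty d\lambda/(\lambda\log\lambda)=\infty$, we have $\vartheta(\lambda)\to0$ along some sequence $\lambda\to\infty$.

Fix $s<t$ in $\mathcal L$ and a large $\lambda$ from this sequence. Choose a compact set $F\subset[s,t]\cap\mathcal L\cap\{Y\le\lambda\}$ that contains $s$ and $t$ and satisfies
$$\int_{[s,t]\setminus F}k_\lambda\le\vartheta(\lambda)+1/\lambda\le1.$$
Extend $E|_F$ across each complementary interval, affinely in the variable $\int_0^\tau k_\lambda$. By (6.5) the extension is Lipschitz in that variable, and hence absolutely continuous in $\tau$. By the two-sided inequality (6.4), its derivative is $-\mathcal D$ a.e. on $F$. Summing (6.5) over the complementary intervals gives
$$\Big|E(t)-E(s)+\int_F\mathcal D\Big|\le C\big(\vartheta(\lambda)+1/\lambda\big).$$

Letting $\lambda\to\infty$ shows that $\Psi$ is constant on $\mathcal L$. Weak lower semicontinuity of $E$ at $t=0$ shows that this constant is at least $\Psi(0)$. Now (6.3) with $s=0$ forces $\Psi(t)=\Psi(0)$ and $\int_0^t\Delta_n\to0$ for a.e. $t$. These are the energy equality and the strong convergence in (b). ∎

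## References

[AD] A. Abbatiello, D. Donatelli, *Generalized dissipative solutions to free boundary compressible viscous models*, arXiv:2410.19691.

[BBS] M. Bulíček, J. Burczak, S. Schwarzacher, *A unified theory for some non-Newtonian fluids under singular forcing*, arXiv:1604.08396.

[D] B. Desjardins, *Regularity of weak solutions of the compressible isentropic Navier–Stokes equations*, Comm. Partial Differential Equations 22 (1997).

[DL] R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[DPSV] T. Dębiec, B. Perthame, M. Schmidtchen, N. Vauchelet, *Incompressible limit for a two-species model with coupling through Brinkman's law in any dimension*, J. Math. Pures Appl. 145 (2021).

[DRW] L. Diening, M. Růžička, J. Wolf, *Existence of weak solutions for unsteady motions of generalized Newtonian fluids*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 9 (2010).

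[F] E. Feireisl, *Dynamics of Viscous Compressible Fluids*, Oxford University Press, 2004.

[FNP] E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001).

[KL] J. Kinnunen, J. Lewis, *Very weak solutions of parabolic systems of p-Laplacian type*, Ark. Mat. 40 (2002).

[KT] I. Kim, O. Turanova, *Uniform convergence for the incompressible limit of a tumor growth model*, arXiv:1704.06281.

[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.

[LM] P.-L. Lions, N. Masmoudi, *On a free boundary barotropic model*, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999).

[PQV] B. Perthame, F. Quirós, J. L. Vázquez, *The Hele-Shaw asymptotics for mechanical models of tumor growth*, Arch. Ration. Mech. Anal. 212 (2014).

[PV] B. Perthame, N. Vauchelet, *Incompressible limit of a mechanical model of tumour growth with viscosity*, arXiv:1409.6007.

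[PZ] C. Perrin, E. Zatorska, *Free/congested two-phase model from weak solutions to multi-dimensional compressible Navier–Stokes equations*, Comm. Partial Differential Equations 40 (2015).

[VZ] N. Vauchelet, E. Zatorska, *Incompressible limit of the Navier–Stokes model with a growth term*, Nonlinear Anal. 163 (2017); arXiv:1704.06090.
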